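\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Threshold of the Superradiant Instability of a Reissner-Nordstr\"om Black Hole for a Charged Scalar Wave Coupled to the Einstein Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically when a charged scalar wave with a derivative coupling $\kappa$ to the Einstein tensor grows exponentially outside a non-extremal Reissner-Nordstr\"om black hole. For all positive couplings that leave the field equation hyperbolic, we prove that growing bound states exist, for some scalar mass and charge, if and only if $\kappa Q^2/r_H^4>\frac{256}{27}(1-Q^2/r_H^2)$. When the scalar mass exceeds the critical superradiant frequency we count the growing modes exactly. In an explicit range of weak couplings we exclude growing modes of every frequency, and also real radiating modes, for arbitrary scalar mass, charge and multipole. This range includes minimal coupling, for which mode stability on the real axis was an open problem.
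\end{abstract}

\maketitle

\section{Introduction}

A charged black hole can hand part of its charge and energy to a wave that scatters off it. Bekenstein \cite{Bekenstein} showed that a wave of charge $q$ and frequency $\omega>0$ is amplified if
\begin{equation}\label{bek}
\omega<\omega_c\equiv q\Phi~,
\end{equation}
where $\Phi=Q/r_H$ is the electric potential of the horizon. If the amplified wave is sent back to the black hole, the process can repeat and turn into an instability \cite{PressTeu}. For the Kerr black hole the mass $\mu$ of the field is enough for this. A proof was given by Shlapentokh-Rothman \cite{SR}, who perturbed a stationary bound state into a growing one.

The Reissner-Nordstr\"om black hole behaves differently. Hod \cite{Hod1,Hod2} and Huang and Mai \cite{Huang} showed that a minimally coupled field with $\omega^2<\mu^2$ has no trapping well in the regime (\ref{bek}). This does not cover the superradiant frequencies $\mu<\omega<\omega_c$, at which the wave reaches infinity and is partly reflected on the way. For a massless field Gajic \cite{Gajic} recently proved boundedness and integrated decay of the energy when the black hole is nearly extremal or $|qQ|$ is small. For the remaining parameters his estimates assume that there are no modes of real non-zero frequency. He lists this as an open problem, since methods of Whiting's type \cite{Whiting} reach only part of the superradiant range.

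A derivative coupling $\kappa$ of the scalar field to the Einstein tensor, one of the terms of the Horndeski Lagrangian \cite{Horndeski}, changes the propagation near the horizon. We measure its strength, and the distance from extremality, by
\begin{equation}
\alpha=\frac{\kappa Q^2}{r_H^4}~,\qquad \delta=1-\frac{Q^2}{r_H^2}=4\pi T r_H~,
\end{equation}
where $T$ is the Hawking temperature. A neutral field is stable for $0\le\alpha\le1$. For $\alpha>1$ its high multipoles grow and hyperbolicity is lost \cite{Chen,Konoplya}. For a charged field, stationary bound states (clouds) were found numerically at large coupling in \cite{KKPS}, where it was also observed that they require the effective mass squared to be negative somewhere and positive at infinity. Kolyvaris and Papantonopoulos \cite{KP} (see also \cite{KKMP}) exhibited potential wells at superradiant frequencies for sample parameters and inferred an instability from them. A well at a chosen frequency need not contain a mode, so this leaves open whether growing modes exist and where they first appear.

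In this work we answer these questions for $0<\delta<1$, with three results. First, for $\mu>|q\Phi|$ and any $\alpha>-1$, the number of growing modes in each multipole equals the number of nodes of the regular solution of frequency $\omega_c$. Second, for $0\le\alpha\le1$, a growing mode with $|{\rm Re}\,\omega|\le\mu$ exists for some mass, charge and multipole if and only if
\begin{equation}\label{threshold}
\alpha>\alpha_c\equiv\frac{256}{27}\,\delta~.
\end{equation}
Third, if
\begin{equation}\label{weak}
0\le\alpha\le\min\left(\tfrac17,\,6\delta\right)~,
\end{equation}
there is no growing mode, and no real mode with $\omega^2\ne\mu^2$, for any mass, charge or multipole. The case $\alpha=\mu=0$ settles the mode stability problem raised in \cite{Gajic}.

The instability proof makes the perturbation argument of \cite{SR} global. The stability proofs use a monotonic current, which is a form of the invariant disk method for the Riccati equation developed by Finster, Schmid and Smoller \cite{FinsterSchmid,FinsterSmoller}. What is new here is an explicit choice of disk that works for all values of the scalar parameters at once.

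In Section \ref{minimal} we derive a criterion for the absence of modes and apply it to minimal coupling. In Section \ref{dercoupl} we turn on the derivative coupling and prove the three results. Section \ref{concl} contains our conclusions.

\section{Superradiant Stability}
\label{minimal}

The background is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2~,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}~,\qquad A_t=-\frac{Q}{r}~.
\end{equation}
We put the outer horizon at $r_H=1$ and define
\begin{equation}
x=\frac1r~,\qquad z=\frac{x}{1-x}~,\qquad H=1+\delta z~,
\end{equation}
so that $f=(1-x)(1-x+\delta x)=(1-x)^2H$. A subscript $x$ or $r$ denotes a derivative. On $0\le x\le1$ we have $f_x<0$, $f_{xx}\ge0$ and $f\le(1-x)|f_x|$.

We take the field $\Psi$ to be $e^{-i\omega t}R(r)$ times a spherical harmonic of degree $\ell$, and write $L=\ell(\ell+1)$ and $\omega=\omega_R+i\omega_I$. Complex conjugation sends $(q,\omega)$ to $(-q,-\bar\omega)$, so we may assume $\omega_c\ge0$. All the radial equations in this paper have the form
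\begin{equation}\label{radial}
(wR')'+w\left[(\omega-\omega_cx)^2-W\right]R=0~,\qquad w=ar^2~,\qquad W=\frac fa\left(\mu^2+Lbx^2\right)~,
\end{equation}
where a prime is $d/dr_*=f\,d/dr$. Minimal coupling corresponds to $a=b=1$. For later use we allow $a>0$ and $b$ to be polynomials in $x$ of the form $1+O(x^4)$.

A \emph{mode} is a non-zero solution with the following boundary conditions. At the horizon, $R$ is $e^{-i(\omega-\omega_c)r_*}$ times a smooth function of $r$. At infinity, $R$ decays exponentially if $\omega_I>0$, or if $\omega$ is real and $\omega^2<\mu^2$. It is purely outgoing if $\omega$ is real and $\omega^2>\mu^2$. We do not consider the branch points $\omega=\pm\mu$. A mode is \emph{growing} if $\omega_I>0$, and then $R$ and $R'$ decay exponentially in $|r_*|$ at both ends.

\subsection{Location of the modes}

Let $\sigma=\omega_R-\omega_cx$. For a growing mode we multiply (\ref{radial}) by $\bar R$ and integrate. The imaginary part gives
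\begin{equation}\label{charge}
\int w\sigma|R|^2dr_*=0~.
\end{equation}
Using this and $\omega_c(1-x)=\sigma+(\omega_c-\omega_R)$, the real part becomes
\begin{equation}\label{energy}
E[R]\equiv\int w\left(|R'|^2+\left[W-\omega_c^2(1-x)^2\right]|R|^2\right)dr_*=-|\omega-\omega_c|^2\int w|R|^2dr_*~.
\end{equation}
Thus a growing mode has $E<0$. If $\omega_c>0$, (\ref{charge}) shows that $0<\omega_R<\omega_c$. If $\omega_c=0$ then $\omega_R=0$, and there is no growing mode when $W\ge0$.

For real $\omega$ the flux $w\,{\rm Im}(R'\bar R)$ is constant. At the horizon it is a positive multiple of $\omega_c-\omega$. At infinity it vanishes if $\omega^2<\mu^2$ and has the sign of $\omega$ if $\omega^2>\mu^2$. A real mode is therefore either a cloud, with $\omega=\omega_c<\mu$ and $E[R]=0$, or a radiating mode with $\mu<\omega<\omega_c$.

\subsection{A criterion for the absence of modes}
\label{criterion}

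Assume $W\ge0$ and consider a growing or radiating mode. The point $x_0=\omega_R/\omega_c$, where $\sigma$ vanishes, divides the exterior into an inner side $x>x_0$ and an outer side $x<x_0$. A dot will denote the derivative pointing towards $x_0$, namely $-fa\,d/dx=w\,d/dr_*$ on the inner side and $+fa\,d/dx$ on the outer side. We choose a smooth function $\chi>0$ on $[0,1]$ and set
\begin{equation}
\phi=\frac{x}{a\chi}~,\qquad B_0=\frac{\chi x}{|x-x_0|}~,\qquad Z=\frac{W}{\sigma^2}~.
\end{equation}
We require that
\begin{equation}\label{C1}
(fa\phi_x)_x<0\qquad\text{for }0<x<1~,
\end{equation}
which means $\ddot\phi<0$. We call a side \emph{admissible} if on that side
\begin{equation}\label{C2}
\left(\ln\frac{B_0}{\phi}\right)^{\displaystyle\cdot}\ge Cf~,\qquad \ddot B_0\ge0~,\qquad \dot Z\ge0~,\qquad \left(B_0^2\dot Z\right)^{\displaystyle\cdot}\ge0~,
\end{equation}
for some constant $C>0$. We will show that on an admissible side $|R|/\phi$ increases towards the potential barrier, and that it cannot turn around inside the barrier.

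On an admissible side $Z$ is monotonic. The classically allowed set $Z<1$ is therefore empty or is an interval that starts at the horizon or at infinity. On this interval we define
\begin{equation}
n=(1-Z)^{-1/2}~,\quad B=nB_0~,\quad k=-\frac{w\sigma}{n}~,\quad \lambda_1=\frac{\dot\phi}{\phi}~,\quad \lambda_2=\frac{\dot B}{B}+2\omega_Iwn~.
\end{equation}
By (\ref{C2}), the difference $\gamma=\lambda_2-\lambda_1$ satisfies $\gamma\ge Cf+2\omega_Iw>0$. The radial equation and the identity $\phi B|k|=\omega_c$ give, respectively,
\begin{equation}\label{dotted}
\ddot R+\left(k^2-w^2\omega_I^2-2i\omega_Iwnk\right)R=0~,\qquad \dot k+(\lambda_1+\lambda_2)k=2\omega_Iwnk~.
\end{equation}
For $j=1,2$ let
\begin{equation}
v_j=\dot R-(\lambda_j+ik)R~,\qquad c_j=\dot\lambda_j+\lambda_j^2-w^2\omega_I^2~.
\end{equation}
Then $v_1-v_2=\gamma R$ and $\dot\gamma+(\lambda_1+\lambda_2)\gamma=c_2-c_1$, while (\ref{dotted}) gives
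\begin{equation}\label{system}
\dot v_1=-\lambda_1v_1-ikv_2-c_1R~,\qquad \dot v_2=-\lambda_2v_2-ikv_1-c_2R~.
\end{equation}
The terms containing $k$ drop out of the derivative of ${\rm Re}(v_1\bar v_2)$. Substituting $R=(v_1-v_2)/\gamma$ in the remaining terms, we obtain
\begin{equation}\label{current}
\mathcal J\equiv-\frac{{\rm Re}(v_1\bar v_2)}{\gamma}~,\qquad \dot{\mathcal J}=\frac{c_2|v_1|^2-c_1|v_2|^2}{\gamma^2}~.
\end{equation}

The two coefficients are
\begin{equation}
c_1=\frac{\ddot\phi}{\phi}-w^2\omega_I^2~,\qquad
c_2=\frac{\ddot B}{B}+2\omega_I\frac{(wnB^2)^{\displaystyle\cdot}}{B^2}+(4n^2-1)w^2\omega_I^2~.
\end{equation}
By (\ref{C1}), $c_1<0$. Since $n$ is an increasing convex function of $Z$,
\begin{equation}
\ddot B=n\ddot B_0+\frac{dn}{dZ}\,\frac{(B_0^2\dot Z)^{\displaystyle\cdot}}{B_0}+\frac{d^2n}{dZ^2}\,B_0\dot Z^2\ge0~.
\end{equation}
Also, $wnB^2=n^3(B_0/\phi)/|x-x_0|$ increases towards $x_0$. Hence $c_2\ge0$ and $\dot{\mathcal J}\ge0$.

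Next we show that $\mathcal J\to0$ at the start of the interval. For a growing mode, $\gamma$ is bounded away from zero and $v_1,v_2$ decay exponentially, so this is immediate. For a radiating mode at the horizon, $\dot R/R=ik+O(f)$ and $\lambda_j=O(f)$. Then $v_j=O(f)$ and $\mathcal J=O(f)$. For a radiating mode at infinity, the standard expansion of the outgoing solution gives $R=O(x)$ and $R'/R=i\sqrt{\sigma^2-W}-x+O(x^2)$. Then $\dot R/R=ik+1/x+O(1)$ and $\lambda_j=1/x+O(1)$, so that $v_j=O(x)$ and $\mathcal J=O(x^2)$.

It follows that $\mathcal J\ge0$. If $\mathcal J$ vanished at an interior point, $v_2$ would vanish on an interval. There (\ref{system}) would give $(ik\gamma+c_2)R=0$, hence $R\equiv0$. So $\mathcal J$ is positive and non-decreasing, and
\begin{equation}\label{positive}
{\rm Re}(v_1\bar R)=\frac{|v_1|^2}{\gamma}+\mathcal J\ge\mathcal J>0~.
\end{equation}

Now consider the function
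\begin{equation}
F=w\left[{\rm Re}(R'\bar R)-\frac{\phi'}{\phi}|R|^2\right]~,
\end{equation}
which is smooth on the whole exterior. It equals ${\rm Re}(v_1\bar R)$ on the inner allowed interval and $-{\rm Re}(v_1\bar R)$ on the outer one. The radial equation gives
\begin{equation}\label{barrier}
wF'=w^2\left|R'-\frac{\phi'}{\phi}R\right|^2+\left[w^2\left(W-\sigma^2+\omega_I^2\right)-\frac{\ddot\phi}{\phi}\right]|R|^2~,
\end{equation}
so $F$ is non-decreasing in $r$ in the barrier $W\ge\sigma^2$.

Suppose that the inner side is admissible. Its allowed interval is not empty, because $Z=0$ at the horizon. By (\ref{positive}) and (\ref{barrier}), $F$ is bounded below by a positive constant throughout the barrier that follows it. (If $W\equiv0$ the barrier is the single point $x_0$.) If the mode is growing and the barrier extends to infinity, this contradicts $F\to0$. If the outer side is admissible and has an allowed interval, it contradicts $F<0$ on that interval. For an admissible outer side one of these two cases always occurs, since a radiating mode has $Z=\mu^2/\omega^2<1$ at infinity. We have proved the following criterion.

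\emph{Let $W\ge0$, let (\ref{C1}) hold and let the inner side be admissible. If $W\ge\sigma^2$ on the outer side, there is no growing mode with $\omega_R=\omega_cx_0$. If the outer side is admissible, there is no growing or radiating mode with $\omega_R=\omega_cx_0$.}

The point $x_0$ can be eliminated from the conditions (\ref{C2}). On the inner side let $\xi=x/(x-x_0)$ and $Y=W/x^2$. Then
\begin{gather}
\frac{B_0}{\phi}=\xi\,\frac{a\chi^2}{x}~,\qquad \dot B_0=x_0\chi\,\xi^2\,\frac{fa}{x^2}+\xi\,(-fa\chi_x)~,\nonumber\\
\omega_c^2B_0^2\dot Z=\chi^2\left[\xi^4(-faY_x)+2\xi^3(-\xi_x)faY\right]~.
\end{gather}
Both $\xi$ and $-\xi_x$ are positive and decreasing on $(x_0,1]$. Hence the inner side is admissible for every $x_0$ if
\begin{equation}\label{inner}
\chi~,\quad \frac{a\chi^2}{x}~,\quad -fa\chi_x~,\quad \frac{fa}{x^2}~,\quad faY~,\quad -faY_x\qquad\text{are non-negative and non-increasing in }x~.
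\end{equation}
On the outer side we will only need $\chi=1$. With $\eta=(1-x)/(x_0-x)$ and $X=W/(1-x)^2$ we have
\begin{equation}
\frac{B_0}{\phi}=\frac{a}{x_0-x}~,\qquad \dot B_0=x_0\,aH\eta^2~,\qquad \omega_c^2B_0^2\dot Z=x^2aH\left[\eta^4X_x+2\eta^3\eta_xX\right]~.
\end{equation}
The functions $H$, $\eta$ and $\eta_x$ are positive and increasing. Hence the outer side is admissible for every $x_0$ if
\begin{equation}\label{outer}
a~,\quad x^2aHX~,\quad x^2aHX_x\qquad\text{are non-negative and non-decreasing in }x~.
\end{equation}

\subsection{Minimal coupling}

Let $a=b=1$ and choose $\chi=1$. Then $fa\phi_x=f$, so (\ref{C1}) holds. Since $f$ and $-f_x$ are non-negative and non-increasing, so are $f/x^2$ and
\begin{equation}
fY=f^2\left(\frac{\mu^2}{x^2}+L\right)~,\qquad -fY_x=-ff_x\left(\frac{\mu^2}{x^2}+L\right)+\frac{2\mu^2f^2}{x^3}~.
\end{equation}
This gives (\ref{inner}). The function $X=H(\mu^2+Lx^2)$ is a product of non-negative, non-decreasing convex functions, which gives (\ref{outer}). Finally, for $\omega_c<\mu$ we have $W\ge\mu^2(1-x)^2>\omega_c^2(1-x)^2$, so $E>0$ and there is no cloud.

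We conclude that \emph{a minimally coupled scalar field of any mass, charge and multipole has no growing mode, and no real mode with $\omega^2\ne\mu^2$, on any non-extremal Reissner-Nordstr\"om black hole.}

\section{Superradiant Instability with the Derivative Coupling}
\label{dercoupl}

We now add to Einstein-Maxwell theory the scalar action used in \cite{KKPS,KP},
\begin{equation}
S_\Psi=-\int d^4x\sqrt{-g}\left[(g^{\mu\nu}-\kappa G^{\mu\nu})D_\mu\Psi(D_\nu\Psi)^*+\mu^2|\Psi|^2\right]~,\qquad D_\mu=\nabla_\mu-iqA_\mu~.
\end{equation}
It is quadratic in $\Psi$, so at linear order the scalar decouples from the metric and electromagnetic perturbations. In the background, $G^t_{\ t}=G^r_{\ r}=-Q^2/r^4$ and the two angular components are $+Q^2/r^4$. The radial equation is therefore (\ref{radial}) with
\begin{equation}
a=1+y~,\qquad b=1-y~,\qquad y\equiv\alpha x^4~.
\end{equation}
With $\Delta=r^2f$ it reads
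\begin{equation}\label{radialr}
(a\Delta R_r)_r+VR=0~,\qquad V=\frac{ar^2}{f}(\omega-\omega_cx)^2-bL-\mu^2r^2~.
\end{equation}

We assume $\alpha>-1$. Otherwise $a$ vanishes on or outside the horizon and the equation is singular there. The factor $r_H^2+\kappa\Phi^2=r_H^2(1+\alpha)$ in the superradiance condition of \cite{KP} is then positive, and that condition reduces to (\ref{bek}). The field equation is hyperbolic throughout the exterior if also $\alpha\le1$.

The functional (\ref{energy}) becomes
\begin{equation}\label{energyr}
E[R]=\int_1^\infty\left\{a\Delta|R_r|^2+\left[bL+r^2\left(\mu^2-\omega_c^2\frac aH\right)\right]|R|^2\right\}dr~.
\end{equation}
We define
\begin{equation}
\Gamma=\max_{0\le x\le1}\frac aH=\max_{0\le x\le1}\frac{(1-x)(1+\alpha x^4)}{1-x+\delta x}\ge1~.
\end{equation}
The inequality $a>H$ is the same as $\alpha x^3(1-x)>\delta$. The maximum of $x^3(1-x)$ is $27/256$, attained at $r=4r_H/3$. Therefore
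\begin{equation}\label{Gamma}
\Gamma>1\quad\Longleftrightarrow\quad\alpha>\alpha_c~.
\end{equation}

\subsection{Case I: $\mu>q\Phi$}

Here every superradiant frequency is a bound-state frequency. We fix $\alpha>-1$, $\delta$, $\omega_c$ and $\ell$, and follow the modes as the mass is lowered.

A cloud of mass $\mu$ is an eigenfunction, with eigenvalue $-\mu^2$, of the Sturm-Liouville operator
\begin{equation}
\frac1{r^2}\left(-\frac{d}{dr}\,a\Delta\frac{d}{dr}+bL\right)-\omega_c^2\frac aH
\end{equation}
in $L^2(r^2dr)$, with the regular (Friedrichs) condition at the horizon. This operator is bounded below and its essential spectrum is $[-\omega_c^2,\infty)$. Clouds therefore occur at a discrete, possibly empty, set of masses $\mu_0>\mu_1>\dots>\omega_c$. Let $N(\mu)$ be the number of $\mu_j$ that exceed $\mu$. By the min-max principle, $N$ is the largest dimension of a space of functions on which $E$ is negative definite. By Sturm's oscillation theorem, it is also the number of zeros in $r>1$ of the solution with $\omega=\omega_c$ that is regular at the horizon \cite{Weidmann}.

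Let $\mu$ range over a compact interval in $(\omega_c,\infty)$. By (\ref{charge}) and (\ref{energy}), all growing modes lie in a fixed rectangle $0\le\omega_R\le\omega_c$, $0\le\omega_I\le{\rm const}$. In a neighbourhood of this rectangle, with $|\omega_R|<\mu$, we use two solutions of (\ref{radialr}). The first is the Frobenius solution
\begin{equation}
R_H=(r-1)^{-i(\omega-\omega_c)/\delta}\left[1+O(r-1)\right]~,
\end{equation}
which is analytic in $(\omega,\mu^2)$ for $\omega_I>-\delta/2$. The second is the decaying solution $R_\infty$, normalized to one at a large fixed radius $r_1$. For $r\ge r_1$ the function $-{\rm Re}\,V/r^2$ has a uniform positive lower bound. The Lax-Milgram theorem then shows that $R_\infty$ exists, is unique and is analytic in $(\omega,\mu^2)$. The modes are the zeros of the analytic function
\begin{equation}
\mathcal D(\omega,\mu^2)=[R_H,R_\infty]~,\qquad [u,v]\equiv a\Delta(uv_r-vu_r)~.
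\end{equation}
By the flux argument of Section \ref{minimal}, its only real zeros are the clouds $\omega=\omega_c$, $\mu=\mu_j$.

At a cloud we rescale $R_\infty$ by a constant so that $R_\infty=R_H\equiv R$, which is real with $R(1)=1$. If $p$ is $\omega$ or $\mu^2$, differentiating (\ref{radialr}) gives
\begin{equation}
\frac{d}{dr}[R,\partial_pR_H]=\frac{d}{dr}[R,\partial_pR_\infty]=-R^2\,\partial_pV~.
\end{equation}
The bracket $[R,\partial_pR_\infty]$ vanishes at infinity and $[R,\partial_{\mu^2}R_H]$ vanishes at the horizon. The logarithm in $\partial_\omega R_H$ gives $[R,\partial_\omega R_H]\to-i(1+\alpha)$ at the horizon. Since $\partial_p\mathcal D=[R,\partial_pR_\infty]-[R,\partial_pR_H]$, we find
\begin{equation}
\partial_\omega\mathcal D=I_1+i(1+\alpha)~,\qquad \partial_{\mu^2}\mathcal D=-I_2~,
\end{equation}
in terms of the convergent real integrals
\begin{equation}
I_1=2\omega_c\int_1^\infty\frac{ar^2(1-x)}{f}R^2dr~,\qquad I_2=\int_1^\infty r^2R^2dr>0~.
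\end{equation}
The zero is thus simple, and by the implicit function theorem it moves according to
\begin{equation}\label{rate}
\omega_I=\frac{(1+\alpha)I_2}{I_1^2+(1+\alpha)^2}\,(\mu_j^2-\mu^2)+O\!\left((\mu_j^2-\mu^2)^2\right)~.
\end{equation}

For large $\mu$ the functional $E$ is positive and there is no growing mode. As $\mu$ decreases, zeros can enter or leave the upper half plane only through a cloud, so by the argument principle their number is constant between consecutive $\mu_j$. By (\ref{rate}) it increases by exactly one each time $\mu$ drops below one of the $\mu_j$. Hence \emph{for $\mu>q\Phi$ and $\alpha>-1$ the radial equation has exactly $N(\mu)$ growing modes, counted with their multiplicity as zeros of $\mathcal D$. In particular, it has a growing mode if and only if (\ref{energyr}) is negative for some trial function.}

If $\alpha\le1$ or $\ell=0$, then $bL\ge0$ and $E$ can be negative only in the window
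\begin{equation}\label{window}
1<\frac{\mu^2}{q^2\Phi^2}<\Gamma~.
\end{equation}
Conversely, fix $\ell$ and any ratio $\mu^2/\omega_c^2$ in this window. Choose any finite number of smooth functions with disjoint supports in the open set where $a/H>\mu^2/\omega_c^2$. On each of them the negative term of (\ref{energyr}) scales as $\omega_c^2$ and the other terms are fixed. So $E$ is negative definite on their span once $\omega_c$ is large. Thus \emph{every ratio in (\ref{window}) is unstable for large enough $qQ$, with a number of growing modes that tends to infinity with $qQ$.} A similar large-mass limit was used by Hod \cite{Hod3} to study clouds around other charged black holes. By (\ref{Gamma}), the window is non-empty exactly when $\alpha>\alpha_c$. In particular, there is no growing mode with $\mu>q\Phi$ for $-1<\alpha\le0$.

As an example in the hyperbolic range, take $\alpha=1/2$, $\delta=1/100$, $\omega_c=10$, $\mu^2=100.5$ and $\ell=0$. For real $R$,
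\begin{equation}
E=\int_0^1\left\{faR_x^2+\left[\frac{1}{2x^4}-\frac{100}{H}\left(\alpha-\frac{\delta}{x^3(1-x)}\right)\right]R^2\right\}dx~.
\end{equation}
On $0.5\le x\le0.9$ we have $fa<0.34$, $H\le1.09$ and $x^3(1-x)\ge1/16$, so the square bracket is less than $-23$. Let $R=\sin[\pi(x-0.5)/0.4]$ on this interval and $R=0$ elsewhere. Since $0.34\,(\pi/0.4)^2<21$, we get $E<0$, and this black hole is unstable.

A well in the effective potential, on the other hand, is not sufficient. The wells in Fig.~3 of \cite{KP} have, in the units of that paper, $\kappa=10$, $q=0.86$, $\mu=1.63$, $1.5\le Q\le2$ and $M=(1+Q^2)/2$. The outer horizon is then at $r=Q^2$. This gives $\mu>q\Phi$, $\alpha=10/Q^6<1$ and $\alpha_c>5$, so these configurations have no growing mode.

\subsection{Case II: $|\omega_R|\le\mu$ and $0\le\alpha\le1$}

We now show that no bound state grows when $\alpha\le\alpha_c$, whatever the charge of the field. For $q\Phi>\mu$ the functional $E$ always takes negative values, so we use the criterion of Section \ref{criterion} instead.

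A growing mode would have $0<\omega_R<\omega_c$. Since $a\le H$, on the outer side
\begin{equation}
0<\sigma\le\omega_R(1-x)\le\mu(1-x)\le\sqrt W~.
\end{equation}
It remains to verify (\ref{C1}) and (\ref{inner}). We do so for all $0\le\alpha\le1$ with the choice $\chi=(2-x)/\sqrt a$.

For (\ref{C1}) we have
\begin{equation}
fa\phi_x=2(1-x+\delta x)\cdot\frac{1-x}{(2-x)^2}\cdot\frac{1-y(1-x)}{\sqrt a}~.
\end{equation}
The three factors are positive and the first two have negative derivative. The logarithmic derivative of the third is
\begin{equation}
\alpha x^3\left[\frac{5x-4}{1-y(1-x)}-\frac2a\right]\le0~,
\end{equation}
because $5x-4\le x\le1-y(1-x)$ and $a\le2$. This proves (\ref{C1}).

The first two functions in (\ref{inner}) are $\chi$ and $(2-x)^2/x$, and both decrease. The third is
\begin{equation}
-fa\chi_x=\frac{1-x+\delta x}{\sqrt a}\,\left[(1-x)(1+4\alpha x^3-\alpha x^4)\right]\ge0~.
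\end{equation}
The prefactor decreases, and the derivative of the square bracket is
\begin{equation}
-1+\alpha x^2(12-20x+5x^2)\le-1+16\alpha x^2(1-x)^2\le0~,
\end{equation}
where we used $4-12x+11x^2>0$.

The last three functions in (\ref{inner}) do not involve $\chi$. The function $fa/x^2$ decreases because $(a/x^2)_x=-2b/x^3$, and $faY=f^2(\mu^2/x^2+Lb)$ is clearly non-increasing. Finally,
\begin{equation}
-faY_x=\mu^2\left[-\frac{ff_x}{x^2}+2f^2\,\frac{1+3y}{x^3(1+y)}\right]+LP~,\qquad P=-ff_xb+\frac{8\alpha x^3f^2}{a}~.
\end{equation}
The coefficient of $\mu^2$ is non-negative and decreasing, since
\begin{equation}
x\frac{d}{dx}\ln\frac{1+3y}{x^3(1+y)}=-3+\frac{8y}{(1+3y)(1+y)}<0~.
\end{equation}
As $P(1)=0$, it is enough to show that $P_x\le0$. We have
\begin{equation}
P_x=-(f_x^2+ff_{xx})b+4\alpha x^3\left(1+\frac4a\right)ff_x+\frac{8\alpha x^2(3-y)}{a^2}f^2~.
\end{equation}
In terms of $h=f/|f_x|$, which lies between $0$ and $1-x$,
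\begin{equation}
\frac{P_x}{f_x^2}\le-b-4\alpha x^3\left(1+\frac4a\right)h+\frac{24\alpha x^2}{a}h^2~.
\end{equation}
The right side is convex in $h$, so we only need its values at the two ends. At $h=0$ it is $-b\le0$. At $h=1-x$ it is
\begin{equation}
-1+\alpha x^3(5x-4)+\frac{8\alpha}{a}\,x^2(1-x)(3-5x)~.
\end{equation}
For $x\ge3/5$ the second term is at most $1$ and the third is not positive. For $x\le3/5$ the second is not positive and the third is at most $9/10$, because $x(1-x)\le1/4$ and $x(3-5x)\le9/20$. Hence $P_x\le0$, and (\ref{inner}) is proved.

Combining this with Case I, we find that \emph{for $0\le\alpha\le1$ a growing mode with $|\omega_R|\le\mu$ exists for some $q$, $\mu$ and $\ell$ if and only if $\alpha>\alpha_c$.} By (\ref{energyr}) and (\ref{Gamma}), the same inequality is necessary and sufficient for the existence of a cloud.

\subsection{Case III: arbitrary frequency and weak coupling}

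Finally we assume (\ref{weak}) and place no restriction on the frequency. We choose $\chi=1$. Then $fa\phi_x=f(1-3y)/(1+y)$ has negative derivative, so (\ref{C1}) holds. Since $(a/x)_x=(3y-1)/x^2<0$, the first three conditions in (\ref{inner}) hold, and the other three were proved in Case II.

For (\ref{outer}) we use $X=H(\mu^2+Lbx^2)/a$, which gives
\begin{gather}
x^2aHX=H^2(\mu^2x^2+Lbx^4)~,\qquad x^2aHX_x=(\mu^2+Lbx^2)\,S+2Lx^3(1-3y)H^2~,\nonumber\\
S\equiv\delta z^2H-\frac{4\alpha x^5H^2}{a}~.
\end{gather}
The functions $bx^4$, $bx^2$ and $x^3(1-3y)$ have derivatives $4x^3(1-2y)$, $2x(1-3y)$ and $3x^2(1-7y)$, all non-negative for $y\le1/7$. As $S(0)=0$, it is enough to show that $S_x\ge0$.

We use $(x^5H^2/a)_x\le5x^4H^2+2\delta x^5Hz_x$ and $zz_x=x/(1-x)^3$, and expand $H=1+\delta z$. The result is
\begin{equation}\label{Sx}
\frac{S_x}{\delta\,zz_x}\ge2+3\delta z-20\,\frac\alpha\delta\,x^3(1-x)^3-\alpha p_1-\alpha\delta p_2~,
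\end{equation}
where
\begin{equation}
p_1=40x^4(1-x)^2+8x^4(1-x)~,\qquad p_2=20x^5(1-x)+8x^5~.
\end{equation}
The maxima of $x^3(1-x)^3$, $x^3(1-x)^2$, $x^4(1-x)^2$ and $x^4(1-x)$ are $1/64$, $108/3125$, $16/729$ and $256/3125$. Therefore
\begin{equation}
p_1\le1.54~,\qquad p_1\le0.91\,z~,\qquad p_2\le1.1\,z~.
\end{equation}
Averaging the two bounds in (\ref{weak}) gives $\alpha\le\frac1{14}+3\delta$, so $\alpha p_1\le0.11+2.73\,\delta z$. Moreover $\alpha\delta p_2\le0.16\,\delta z$ and $20(\alpha/\delta)x^3(1-x)^3\le15/8$. The right side of (\ref{Sx}) is then at least $0.015+0.11\,\delta z>0$.

Both sides are thus admissible for every $x_0$, which excludes growing and radiating modes. Clouds are excluded because $6\delta<\alpha_c$. We conclude that \emph{in the range (\ref{weak}) there is no growing mode, and no real mode with $\omega^2\ne\mu^2$, for any $q$, $\mu$ and $\ell$.}

\section{Conclusions}
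\label{concl}

We have proved that the coupling of a charged scalar field to the Einstein tensor produces exponentially growing superradiant modes on the Reissner-Nordstr\"om background. For positive couplings in the hyperbolic range, growing bound states occur, for a suitable field, exactly when
\begin{equation}
\frac{\kappa Q^2}{r_H^4}>\frac{256}{27}\left(1-\frac{Q^2}{r_H^2}\right)~.
\end{equation}
Any $\kappa>0$ satisfies this close enough to extremality. The inequality is compatible with hyperbolicity when $Q^2/r_H^2>229/256$, so the instability is distinct from the high-multipole instability of the neutral field. For $\mu>q\Phi$ we obtained the number of growing modes, the sharp window (\ref{window}) of mass-to-charge ratios, and the growth rate (\ref{rate}) near onset.

At weak coupling we proved mode stability for all parameters of the field. This includes the minimally coupled field, massive or massless, on every non-extremal Reissner-Nordstr\"om black hole.

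Our results concern linear modes, and some cases remain undecided. Outside the range (\ref{weak}) we have not excluded modes with $\mu<\omega_R<q\Phi$, which leak to infinity. If such modes are counted as well, our bounds place the onset of instability at positive coupling between $\alpha=6\delta$ and $\alpha=\frac{256}{27}\delta$ for $\delta\le1/42$. We have also not treated fields with $\mu\le q\Phi$ at negative coupling, the singular range $\alpha\le-1$, or exactly extremal black holes.

\end{document}
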